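# One Band Distribution Determines All the Bands on the Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A band distribution (BD) is a Wigner or Husimi function averaged over the eigenstates of one band in a toral phase space. The Wigner BD is known to encode the eigenstates of its own band. It is shown that a single BD, of either kind, determines the eigenstates of *all the bands*. This holds at every rational scaled Planck constant for every Hamiltonian with finitely many harmonics, or with sufficiently fast Gaussian decay of its harmonics, and for every finite product of kicks with entire potentials. The reason is that the bands of such a system are branches of one analytic function. For an isolated band of a Hamiltonian with finitely many harmonics, the reconstruction reduces to a linear system whose size does not depend on the Planck constant. For the kicked Harper map, one BD also fixes both kick strengths.

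&nbsp;

Hamiltonians and maps that are periodic in phase space describe Bloch electrons in a magnetic field [1] and provide standard models of quantum chaos, such as the kicked Harper map [2]. When the scaled Planck constant is rational, $\rho=q/p$ with $q$ and $p$ coprime, the quantum dynamics reduces to a torus. Each choice of boundary conditions (BCs), labeled by a Bloch wavevector $\mathbf w$, gives $p$ levels. These levels sweep out bands as $\mathbf w$ varies, and an isolated band carries a Chern index [1,2].

Dana, Feingold, and Wilkinson [3] introduced the *band distribution* (BD), the average over $\mathbf w$ of the Wigner or Husimi functions of one band (see also Ref. [4]). Their main result is that the Wigner BD determines the Wigner functions of the eigenstates in that band. They asked whether the Husimi BD does the same. Two other lines of work are relevant here. First, the bands of periodic Schrödinger operators, and of several classes of lattice operators, are analytic continuations of one another [5–7]. This property is called irreducibility of the Bloch variety. For the Harper Hamiltonian it follows from Chambers' relation [8], but we know of no such result for arbitrary harmonics on the torus or for kicked maps. Second, a typical local many-body Hamiltonian can be inferred from one stationary state by solving linear equations [9].

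In this Letter we show that a BD contains far more than its own band. We call a system *admissible* if it is of one of two kinds:

- **(H)** a Hamiltonian whose Fourier coefficients satisfy $|a_{\mathbf n}|\le C e^{-\kappa|\mathbf n|^2}$ with $\kappa>p$, for example any trigonometric polynomial;
- **(K)** a finite product of kicks $\exp[-if(n_1\hat u+n_2\hat v)]$, each with its own integers $n_1,n_2$ and its own real $2\pi$-periodic potential $f$ that extends to an entire function.

We prove that the Bloch variety of every admissible system is irreducible. The main result, statement (II) below, follows: *the BD of any one band determines the eigenstates of all the bands*. No genericity, spectral gap, or weak coupling is assumed. We then give a finite version of the reconstruction, recover kick potentials from a BD, and show by examples that the hypotheses cannot simply be dropped.

Let $\mathbf z=(u,v)$, $[\hat u,\hat v]=2\pi i\rho$, and $p\ge2$. The operators $\hat T_{\mathbf n}=e^{i\mathbf n\cdot\hat{\mathbf z}}$, $\mathbf n\in\mathbb Z^2$, satisfy

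$$\hat T_{\mathbf k}\hat T_{\mathbf n}=e^{-i\pi\rho\,\mathbf k\wedge\mathbf n}\,\hat T_{\mathbf k+\mathbf n},\qquad \mathbf k\wedge\mathbf n=k_1n_2-k_2n_1. \tag{1}$$

On the states with given BCs, in the basis $e_j$ ($j$ mod $p$) of Ref. [3], $\hat T_{\mathbf n}$ acts as $e^{i\mathbf n\cdot\mathbf w}t_{\mathbf n}$. Here $t_{\mathbf n}=e^{i\pi\rho n_1n_2}X^{n_1}Y^{n_2}$, with $Xe_j=e^{2\pi i\rho j}e_j$ and $Ye_j=e_{j-1}$. A Hamiltonian or map $\sum a_{\mathbf n}\hat T_{\mathbf n}$ thus becomes the $p\times p$ matrix

$$A(\mathbf w)=\sum_{\mathbf n}a_{\mathbf n}e^{i\mathbf n\cdot\mathbf w}t_{\mathbf n}. \tag{2}$$

Put $\Lambda=(2\pi/p)\mathbb Z^2$. Since $q$ and $p$ are coprime, for each $\mathbf s\in\Lambda$ one of the matrices $t_{\mathbf k}$, call it $g_{\mathbf s}$, satisfies $g_{\mathbf s}t_{\mathbf n}g_{\mathbf s}^{-1}=e^{i\mathbf n\cdot\mathbf s}t_{\mathbf n}$ for all $\mathbf n$. Therefore

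$$A(\mathbf w+\mathbf s)=g_{\mathbf s}A(\mathbf w)g_{\mathbf s}^{-1}. \tag{3}$$

We call a matrix function obeying (3) *covariant*. Every bounded measurable covariant function of real $\mathbf w$ has a Fourier series of the form (2). This is because the $t_{\mathbf n}$ with $0\le n_1,n_2<p$ form a basis of matrices on which the conjugations act by distinct characters.

For an admissible system, $A(\mathbf w)$ is entire on $\mathbb C^2$. Let $m$ be the largest number of distinct eigenvalues that it attains (usually $m=p$). Call $\mathbf w$ *regular* if there are $m$ distinct eigenvalues there. This happens exactly where the entire function $\det[\operatorname{tr}A^{i+j}]_{i,j=0}^{m-1}$ is nonzero. The regular points therefore form a connected set containing almost all real points. Near each of them the eigenvalues $E_b$ and eigenprojectors $\Pi_b$, $b=1,\dots,m$, are holomorphic.

By a set of $N$ bands, $1\le N<m$, we mean a measurable covariant projector $\Pi(\mathbf w)$ that is a sum of $N$ eigenprojectors at almost every real $\mathbf w$. This allows bands to touch, and it allows any convention for labeling them. Let $c_{\mathbf n}$ be the coefficients of $\Pi$ in the expansion (2). The Fourier coefficients of a Wigner function are expectation values of the $\hat T_{\mathbf n}$, and the Husimi function is its Gaussian smoothing. Averaging over $\mathbf w$ gives the normalized Wigner and Husimi BDs (called *generalized* BDs when $N>1$):

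$$P^{\rm W}(\mathbf z)=\sum_{\mathbf n}\frac{c_{\mathbf n}e^{i\mathbf n\cdot\mathbf z}}{4\pi^2c_{\mathbf 0}},\qquad 
P^{\rm H}(\mathbf z)=\sum_{\mathbf n}\frac{c_{\mathbf n}e^{-\pi\rho|\mathbf n|^2/2}e^{i\mathbf n\cdot\mathbf z}}{4\pi^2c_{\mathbf 0}}. \tag{4}$$

Hence, with convergence in mean square and $T^2=[0,2\pi)^2$,

$$\frac{\Pi(\mathbf w)}{c_{\mathbf 0}}=\sum_{\mathbf n}e^{\pi\rho|\mathbf n|^2/2}e^{i\mathbf n\cdot\mathbf w}t_{\mathbf n}\int_{T^2}d\mathbf z\,e^{-i\mathbf n\cdot\mathbf z}P^{\rm H}(\mathbf z), \tag{5}$$

and $\Pi$ is the projector onto the range of this matrix. For a nondegenerate band, $\Pi(\mathbf w)$ is the eigenstate up to a phase. Equation (5), an instance of the standard Gaussian deconvolution [10], thus answers the question of Ref. [3] affirmatively. Since $|c_{\mathbf n}|\le1$, $P^{\rm H}$ is real-analytic, so its values on any open set suffice.

To pass from one band to the others we need two auxiliary facts. Let $\mathcal L$ be the space of entire functions on $\mathbb C^2$ that are $2\pi$-periodic in each variable and have zero mean on the real torus. Let $\mathcal E$ be the ring of finite sums

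$$\sum_j r_j(\mathbf w)\,e^{\lambda_j(\mathbf w)}, \tag{6}$$

where the $r_j$ are trigonometric polynomials and the $\lambda_j\in\mathcal L$ are distinct. The matrix of a kick is diagonal in an eigenbasis of $t_{\mathbf n}$, with entries $\exp[-if(\mathbf n\cdot\mathbf w+\theta)]$, where $e^{i\theta}$ runs over the eigenvalues of $t_{\mathbf n}$. So in case (K) the entries of $A$ belong to $\mathcal E$.

Borel's theorem [11] states that exponentials of entire functions of one variable are linearly independent if no two exponents differ by a constant. It implies that the functions

$$\exp[i\boldsymbol\nu\cdot\mathbf w+\lambda(\mathbf w)],\qquad \boldsymbol\nu\in\mathbb Q^2,\quad\lambda\in\mathcal L, \tag{7}$$

are linearly independent, even on the line $\mathbf w=(x,\sqrt2\,x)$. Indeed, suppose that $i\boldsymbol\nu\cdot\mathbf w+\lambda$ is constant on this line. Boundedness of $\lambda$ for real $x$ gives $\boldsymbol\nu=\mathbf 0$, and density of the real line in the torus then gives $\lambda=0$. In particular, the representation (6) is unique.

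The first fact extends the classical absence of zero divisors among polynomials in the $\hat T_{\mathbf n}$ (compare Ref. [12]).

**(A)** *Let $B\not\equiv0$ be entire and covariant, with coefficients $b_{\mathbf n}$. If $|b_{\mathbf n}|e^{2|\mathbf n|^2}\to0$, or if the entries of $B$ belong to $\mathcal E$, then $\det B\not\equiv0$.*

Under the first hypothesis we use a complex wavevector, in the spirit of Thomas [13]. Let $\mathbf k$ maximize $|b_{\mathbf n}|e^{2|\mathbf n|^2}$, and take $\mathbf w=-4i\mathbf k$. The $\mathbf n$th term of $B$ then has norm

$$|b_{\mathbf n}|e^{4\mathbf n\cdot\mathbf k}\le|b_{\mathbf k}|e^{4|\mathbf k|^2}e^{-2|\mathbf n-\mathbf k|^2}.$$

Now $\sum_{\mathbf n\ne\mathbf 0}e^{-2|\mathbf n|^2}<1.28^2-1<1$, and $t_{\mathbf k}$ is unitary. The $\mathbf k$th term dominates the sum of all the others, so $B$ is invertible at this point.

Under the second hypothesis, let $\lambda\mapsto\tilde\lambda$ denote truncation of the Fourier series at a fixed order. Choose the order so high that the finitely many exponents occurring in $B$ remain distinct. Define

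$$\Phi_\epsilon:\ \sum_j r_je^{\lambda_j}\longmapsto\sum_j r_je^{\epsilon\tilde\lambda_j}. \tag{8}$$

By the uniqueness of (6), $\Phi_\epsilon$ is a well-defined algebra homomorphism, and it commutes with translations of $\mathbf w$. Thus $B_\epsilon=\Phi_\epsilon B$ is covariant and entire in $\epsilon$, and $B_1\not\equiv0$. If $\det B\equiv0$, then $\det B_\epsilon\equiv0$ for all $\epsilon$. The first nonvanishing Taylor coefficient of $B_\epsilon$ at $\epsilon=0$ would then be a covariant trigonometric polynomial with identically zero determinant. The first case excludes this, which proves (A).

The second fact is a version of Ritt's theorem on exponential sums [14].

**(B)** *If a $2\pi$-periodic entire function $\varphi$ on $\mathbb C^2$ is a root of a monic polynomial over $\mathcal E$, then $\varphi\in\mathcal E$.*

We use the following known result. If a normal complex algebraic variety has a finite morphism onto $(\mathbb C^*)^n$ and contains a Zariski-dense holomorphic image of $\mathbb C$, then the morphism is an unramified covering. This combines the Main Theorem of Noguchi, Winkelmann, and Yamanoi [15], which excludes positive logarithmic Kodaira dimension, with Theorems 26 and 27 of Kawamata [16], which treat the remaining case.

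Choose a basis $\lambda_1,\dots,\lambda_r$ of the additive group generated by the exponents in the coefficients of the polynomial. Put

$$\boldsymbol\zeta(\mathbf w)=(e^{iw_1},e^{iw_2},e^{\lambda_1},\dots,e^{\lambda_r})\in\mathbb G=(\mathbb C^*)^{r+2}.$$

The coefficients are Laurent polynomials in $\boldsymbol\zeta$. After factoring, $M(\boldsymbol\zeta(\mathbf w),\varphi(\mathbf w))\equiv0$ for some irreducible monic polynomial $M$ over the Laurent ring. The hypersurface $V=\{M=0\}\subset\mathbb G\times\mathbb C$ is irreducible and finite over $\mathbb G$.

By the independence of (7), $\boldsymbol\zeta$ maps the line $\mathbf w=(x,\sqrt2x)$ to a Zariski-dense curve in $\mathbb G$. Since $\dim V=\dim\mathbb G$, the curve $(\boldsymbol\zeta,\varphi)$ is Zariski dense in $V$, and so it lifts to the normalization of $V$. That normalization is therefore an unramified covering of $\mathbb G$.

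Any finite unramified covering of $\mathbb G$ becomes trivial when roots of a suitable order are extracted from the coordinates. So $M$ splits into linear factors over Laurent polynomials in these roots. It follows that $\varphi$ is a finite linear combination of the functions (7). Periodicity and linear independence force every $\boldsymbol\nu$ that occurs to be integral. This proves (B).

We can now connect the bands. Continue the eigenvalues along a path of regular points from $\mathbf w$ to $\mathbf w+\mathbf s$, $\mathbf s\in\Lambda$. By (3) they return permuted, and these permutations form a group $\Gamma$. If the path carries $E_b$ into $E_{b'}$, the continued projector $\Pi_b^{\rm cont}$ satisfies

$$\Pi_{b'}(\mathbf w)=g_{\mathbf s}^{-1}\,\Pi_b^{\rm cont}(\mathbf w+\mathbf s)\,g_{\mathbf s}. \tag{9}$$

**(I)** *For every admissible system, $\Gamma$ is transitive. Every eigenprojector is thus obtained from any other by Eq. (9), and all have the same rank $p/m$.*

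Suppose not. Then $\Gamma$ has an orbit $O$ with $\ell\le m/2$ elements. The elementary symmetric functions of the $E_b$, $b\in O$, are single-valued and $\Lambda$-periodic on the regular set. They are locally bounded on $\mathbb C^2$, since $|E_b|\le\|A\|$, so they extend to entire functions. Hence

$$B(\mathbf w)=\prod_{b\in O}\,[A(\mathbf w)-E_b(\mathbf w)] \tag{10}$$

is entire and covariant. At every regular point it has both a zero and a nonzero eigenvalue. Thus $B\not\equiv0$ and $\det B\equiv0$. We show that this contradicts (A).

In case (H), put $\mathbf y=\operatorname{Im}\mathbf w$. Completing the square in (2) gives $\|A\|\le C'e^{|\mathbf y|^2/4\kappa}$, so $\|B\|\le C''e^{\ell|\mathbf y|^2/4\kappa}$. Shifting the Fourier integral for $b_{\mathbf n}$ to $\mathbf y=-2\kappa\mathbf n/\ell$, we obtain

$$|b_{\mathbf n}|\le C''e^{-\kappa|\mathbf n|^2/\ell}. \tag{11}$$

Since $\kappa/\ell\ge2\kappa/p>2$, (A) applies.

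In case (K), take one of the elementary symmetric functions and evaluate it on all $\ell$-element subsets of the $p$ eigenvalues, counted with multiplicity. The monic polynomial with these roots is symmetric in the eigenvalues. Its coefficients are therefore polynomials in the entries of $A$, and belong to $\mathcal E$. By (B), the symmetric functions entering (10) belong to $\mathcal E$, and so do the entries of $B$. Again (A) applies, and (I) is proved.

We come to the main result, which also covers generalized BDs.

**(II)** *Let two admissible systems with the same $\rho$ have the same BD, for sets of $N$ and $N'$ bands with $\gcd(N,m)=\gcd(N',m')=1$. Then all their eigenprojectors coincide, up to labeling, at every point regular for both. In the Husimi case, agreement of the BDs on an open set is enough.*

By (4) and (5), the two sets of bands have the same projector $\Pi$. Take a small real ball that is regular for both systems, and write $\Pi_S=\sum_{b\in S}\Pi_b$. There are only finitely many index sets, so $\Pi_S=\Pi'_{S'}$ on a subset of positive measure for some fixed $S$ and $S'$. This identity then holds analytically. Any path can be displaced so as to be regular for both systems. Continuation as in (9) therefore shows that the families $\{\Pi_{\gamma S}\}_{\gamma\in\Gamma}$ and $\{\Pi'_{\gamma'S'}\}_{\gamma'\in\Gamma'}$ coincide.

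Call two indices equivalent if they belong to exactly the same sets $\gamma S$. By (I), $\Gamma$ permutes the equivalence classes transitively, so they all have the same size. This size divides $m$. It also divides $N$, because $S$ is a union of classes. Each class is thus a single index, and

$$\Pi_b=\prod_{\gamma:\,b\in\gamma S}\Pi_{\gamma S}\ \prod_{\gamma:\,b\notin\gamma S}(1-\Pi_{\gamma S}). \tag{12}$$

So the $\Pi_b$ are precisely the minimal projectors of the algebra generated by the common family, and the same is true of the $\Pi'_b$. Continuation extends the equality to all points regular for both systems, which proves (II).

Equations (5), (9), and (12) are the reconstruction. Its input may be the BD of any one band. For prime $p$, it may be the generalized BD of any proper set of bands. When $m=p$, it may also be that of $q$ bands, such as the sets with zero total Chern index that serve as regular bands in Ref. [4]. The output includes the Wigner and Husimi functions of all the bands and the Chern indices of all the isolated ones. In particular, a BD concentrated on a regular orbit determines the eigenstates spread over the chaotic region.

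For two systems with $m=m'=p$ that share the BD of a single band, uniqueness extends beyond the admissible class. The commutator $B=[A,A']$ annihilates the common eigenvector, so $\det B\equiv0$. If this forces $B=0$, all the eigenstates are shared. For two Hamiltonians it does so as soon as $\kappa>4$, whatever the value of $p$, by (A) and the estimate (11) with $\ell=2$.

It also does so for two piecewise-constant drives $\prod_j e^{-iH_j}$, where the $H_j$ are arbitrary real trigonometric polynomials, taken with zero mean. To see this, replace every $H_j$ in both drives by $\epsilon H_j$. Near a real point regular for all the $H_j$, we have $\det B_\epsilon=\sum_k r_ke^{-i\epsilon\mu_k}$. The $r_k$ are algebraic functions of $(e^{iw_1},e^{iw_2})$, and the $\mu_k$ are distinct integer combinations of eigenvalues of the $H_j$. By (I), averaging over analytic continuations replaces each eigenvalue of $H_j$ by $p^{-1}\operatorname{tr}H_j$, which has zero mean. Hence no difference $\mu_k-\mu_{k'}$ is constant.

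The $e^{-i\mu_k}$ are then linearly independent over the algebraic functions. Otherwise, dividing a shortest relation by one term and differentiating would show that the exponential of a nonconstant algebraic function is algebraic. So $\det B_1\equiv0$ implies $\det B_\epsilon\equiv0$ for all $\epsilon$. The Taylor coefficients of $B_\epsilon$ are covariant trigonometric polynomials, and $B_\epsilon=0$ follows as in the proof of (A).

Next we replace analytic continuation by finite linear algebra. Write $\|\mathbf n\|=\max(|n_1|,|n_2|)$. Let $H$ be a Hamiltonian of degree at most $d$, meaning that its harmonics have $\|\mathbf n\|\le d$, and assume $m=p$. Let $\Pi$ project onto the $N$ bands in an energy interval whose endpoints lie outside the spectrum, with $\gcd(N,p)=1$. Consider, for unknowns $h_{\mathbf k}=h_{-\mathbf k}^*$, the equations

$$\sum_{\|\mathbf k\|\le d}\sin(\pi\rho\,\mathbf k\wedge\mathbf n)\,c_{\mathbf n-\mathbf k}\,h_{\mathbf k}=0,\qquad\|\mathbf n\|\le3d. \tag{13}$$

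**(III)** *At every real regular $\mathbf w$, the eigenstates of $H$ are exactly the common eigenvectors of the matrices $h=\sum h_{\mathbf k}e^{i\mathbf k\cdot\mathbf w}t_{\mathbf k}$ that solve (13). All $p$ bands are thus obtained from $(8d+1)^2$ Fourier coefficients of one BD, however large $p$ is.*

Commutator constraints of this type are used in Ref. [9]. What must be shown here is that the finite set (13) always suffices. By (1), it says that $[h,\Pi]$ has no harmonics with $\|\mathbf n\|\le3d$. Let $E_0$ be the center of the interval and put $F=(H-E_0)^2$. Since $[F,h]$ has degree at most $3d$, the $\mathbf w$-average of $\operatorname{tr}([h,\Pi][F,h])$ vanishes. On the other hand, in an eigenbasis of $H(\mathbf w)$, with $S$ indexing the range of $\Pi$,

$$\operatorname{tr}\big([h,\Pi][F,h]\big)=-2\sum_{b\in S,\ b'\notin S}(F_{b'}-F_b)\,|h_{bb'}|^2. \tag{14}$$

Every difference $F_{b'}-F_b$ here is positive, so $[h,\Pi]=0$. As $h$ is entire and covariant, it commutes with every $\Pi_{\gamma S}$ and hence, by (12), with every $\Pi_b$. Each eigenstate is therefore a common eigenvector. Conversely, $H$ itself solves (13), so each common eigenvector is an eigenstate. This proves (III).

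Eigenvectors alone do not fix eigenvalues, since $H$ and $2H$ have the same BDs. For maps of the kicked-Harper type, however, even this freedom of scale is absent. Consider

$$\hat U=e^{-if(\hat u)}e^{-ig(\hat v)}, \tag{15}$$

where $f$ and $g$ are nonzero real trigonometric polynomials of zero mean and degree at most $d$. Assume that $p$ has no prime factor $\le d$. For the kicked Harper map $d=1$, and every $p\ge2$ is allowed.

**(IV)** *Two maps of the form (15) that have the same BD, for any proper sets of bands, have the same $f$ and $g$.*

Call a pair of matrices *reducible* if it does not generate the full matrix algebra. This means that every determinant formed from the entries of $p^2$ words in the pair vanishes. The property therefore passes to limits.

We first make an observation about $H=f+g$. Let $D\ne0$ be a covariant trigonometric polynomial whose harmonics all satisfy $1\le|n_1|,|n_2|\le d$. Then $(H,D)$ cannot be reducible at every complex $\mathbf w$. Indeed, take $\mathbf w=-ix(2d+1,1)$ with $x\to+\infty$. A single harmonic dominates each matrix, and after rescaling the pair tends to $(X^l,X^{n_1}Y^{n_2})$, where $l=\deg f$. Since $l$ and $n_2$ are coprime to $p$, this pair generates the full algebra.

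Now let $U$ and $U'$ share a BD. Both commute with $\Pi\ne0,1$, so their word determinants vanish identically. These determinants belong to $\mathcal E$. Applying (8), with no truncation, shows that the maps $U_\epsilon$ and $U'_\epsilon$, whose potentials are multiplied by $\epsilon$, form a reducible pair for all $\epsilon$ and $\mathbf w$. At fixed $\mathbf w$ and small $\epsilon$, the algebra they generate contains

$$L_\epsilon=\frac i\epsilon\log U_\epsilon=H-\frac{i\epsilon}2[f,g]+O(\epsilon^2), \tag{16}$$

and likewise $L'_\epsilon$. Letting $\epsilon\to0$, we see that $(H,[H,H'])$ is reducible everywhere. The harmonic $(l,l')$ of $[H,H']$ has coefficient

$$-2i\sin(\pi\rho ll')\,(f_lg'_{l'}-f'_lg_{l'}),$$

and the sine is nonzero for $1\le|l|,|l'|\le d$. By the observation, all these coefficients vanish. Hence $f'=\alpha f$ and $g'=\alpha g$ for some $\alpha\ne0$. But then

$$\frac{L'_\epsilon-\alpha L_\epsilon}{\epsilon}\longrightarrow-\frac i2(\alpha^2-\alpha)[f,g],$$

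so $(H,(\alpha^2-\alpha)[f,g])$ is also reducible everywhere. Since $[f,g]\ne0$, the observation gives $\alpha=1$, which proves (IV). One BD thus fixes the classical map and all the quasienergies.

Finally, two examples show the role of the hypotheses in (II). For coprimality, take $\rho=1/4$, $H=\cos\hat u+\cos\hat v$, and $J=\hat T_{(2,2)}+\hat T_{(-2,-2)}$. Here $m=4$, as one sees by letting $\operatorname{Im}w_1\to\infty$. By (1), $J$ anticommutes with $H$, and $J^2$ is a scalar function of $\mathbf w$. The Hamiltonian $H'=iHJ$ satisfies $H'^2=J^2H^2$, so the two central bands of $H$ and of $H'$ have the same generalized BD. Yet $H$ and $H'$ anticommute and are invertible almost everywhere, so at such points they share no eigenvector.

For the decay condition, take $\rho=1/p$ with $p\ge3$, and let $R$ have coefficients $e^{-\pi|\mathbf n|^2/2p}$. Poisson summation over $n_1$ gives, for real $\mathbf w$,

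$$R_{jj'}=\sqrt{2p}\;\vartheta_j\vartheta_{j'}^*,\qquad
\vartheta_j=\sum_{k\equiv j\ ({\rm mod}\ p)}\exp\Big[-\frac p{4\pi}\Big(w_1+\frac{2\pi k}p\Big)^2-ikw_2\Big]. \tag{17}$$

Put $\tau=\operatorname{tr}R$. For a real trigonometric polynomial $h$, the Hamiltonian

$$H_h=R+(\tau-R)\,h\,(\tau-R)$$

has harmonics with Gaussian decay. For all small $h$ its top band is spanned by $\vartheta$, so the BD of that band does not depend on $h$. At a chosen point with $\tau>0$, however, the restriction of $H_h$ to $\vartheta^\perp$ can be any small Hermitian matrix of size $p-1\ge2$. The other eigenstates are therefore undetermined. The Gaussian scale in (H) is thus the correct one: any faster decay suffices, while Gaussian decay at an unrestricted rate does not.

In conclusion, the recovery theorem of Ref. [3] has been strengthened in three ways. (a) For every admissible system, the Wigner or Husimi BD of one band determines the eigenstates of all the bands, and so does any generalized BD whose number of bands is coprime to the total. (b) For isolated bands of a Hamiltonian with finitely many harmonics, a number of Fourier coefficients independent of $\rho$ is enough, and the reconstruction uses only linear algebra. (c) For maps of the kicked-Harper type, one BD determines the dynamics itself.

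Several questions remain. The results concern exact data, and we have not estimated the conditioning of (13) as $\rho\to0$. Such an estimate would measure how accurately a regular BD must be known to reveal the chaotic states. The constants in the conditions $\kappa>p$ and $\kappa>4$ are not claimed to be optimal. It would also be of interest to treat kick potentials that are analytic only in a strip, and spectral projectors at irrational $\rho$.

**References**

[1] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[2] P. Leboeuf, J. Kurchan, M. Feingold, and D. P. Arovas, Phys. Rev. Lett. **65**, 3076 (1990).

[3] I. Dana, M. Feingold, and M. Wilkinson, Phys. Rev. Lett. **81**, 3124 (1998); arXiv:chao-dyn/9810018.

[4] I. Dana, Y. Rutman, and M. Feingold, Phys. Rev. E **58**, 5655 (1998); arXiv:chao-dyn/9810001.

[5] W. Kohn, Phys. Rev. **115**, 809 (1959); H. Knörrer and E. Trubowitz, Comment. Math. Helv. **65**, 114 (1990).

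[6] J. Fillman, W. Liu, and R. Matos, J. Funct. Anal. **283**, 109670 (2022); M. Faust and W. Liu, arXiv:2605.01212.

[7] W. Liu, arXiv:2609.16763.

[8] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[9] X.-L. Qi and D. Ranard, Quantum **3**, 159 (2019); E. Bairey, I. Arad, and N. H. Lindner, Phys. Rev. Lett. **122**, 020504 (2019); E. Chertkov, B. Villalonga, and B. K. Clark, arXiv:1910.10165.

[10] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1882 (1969).

[11] É. Borel, Acta Math. **20**, 357 (1897).

[12] P. A. Linnell, Proc. Amer. Math. Soc. **127**, 3269 (1999).

[13] L. E. Thomas, Commun. Math. Phys. **33**, 335 (1973).

[14] J. F. Ritt, Trans. Amer. Math. Soc. **31**, 654 (1929). For polynomial exponents, see J. Guo, C.-L. Sun, and J. T.-Y. Wang, "A truncated second main theorem for algebraic tori with moving targets and applications," J. London Math. Soc. (2022).

[15] J. Noguchi, J. Winkelmann, and K. Yamanoi, J. Math. Pures Appl. **88**, 293 (2007); arXiv:math/0507122.

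[16] Y. Kawamata, Compositio Math. **43**, 253 (1981).
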